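\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sphere}{{\mathbb S}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\trho}{\widetilde\rho}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\theenumi}{{\rm\roman{enumi}}}

\title[Non-monotone ground state densities]{Ground State Densities of Atoms Need Not Be Monotone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spherically averaged ground state density of an atom has long been expected to decrease with the distance from the nucleus. We show that the Pauli principle can make this false. The density has a local maximum away from the nucleus for two electrons with parallel spins and nuclear charge slightly above $1$. The same holds for the neutral atom with $q+1$ electrons having $q$ spin states, for all large $q$. More generally, monotonicity fails for charges slightly above $N-1$ whenever the neutral atom with $N-1$ electrons has a positive scattering length.
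\end{abstract}

\maketitle

\noindent
{\it Nous montrons que, sous le principe de Pauli, la moyenne sph\'erique de la densit\'e de l'\'etat fondamental d'un atome n'est pas toujours d\'ecroissante.}

\section{Introduction and Results}

Consider $N$ electrons with $q$ spin states and a nucleus of charge $Z>0$ at the origin. The Hamilton operator is
\begin{align}\label{eq:H}
 H=\sum_{j=1}^{N}\Big(-\Delta_j-\frac{Z}{|x_j|}\Big)+\sum_{1\le j<k\le N}\frac1{|x_j-x_k|}
 \quad\text{on}\quad \bigwedge^N L^2(\R^3;\C^q).
\end{align}
Real electrons have $q=2$. The case $q=1$ describes electrons with parallel spins, and for $q\ge N$ the ground state is the bosonic one. Let $E(N,Z)$ be the bottom of the spectrum, with $E(0,Z)=0$. By the HVZ theorem, $E(N,Z)\le E(N-1,Z)$, and $E(N,Z)$ is an eigenvalue if the inequality is strict. By Zhislin's theorem it is strict when $Z>N-1$ (see \cite{RS4,Zh}). For a normalised ground state $\psi$ we put
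\begin{align}\label{eq:rho}
 \trho(r)=\int_{\sphere^2}\int_{\R^{3(N-1)}}|\psi(r\omega,x_2,\dots,x_N)|^2\,dx_2\cdots dx_N\,d\omega ,
\end{align}
where $|\psi|^2$ includes the sum over spins. M.~and T.~Hoffmann-Ostenhof and S\o rensen \cite{HHS} proved that $\trho\in C^2([0,\infty))$. In their list of open questions they recorded the expectation that ground states satisfy
\begin{align}\label{eq:conj}
 \trho\,'(r)\le0\quad\text{for all } r\ge0 .
\end{align}

\begin{remark}
Inequality \eqref{eq:conj} holds near $r=0$ by the cusp condition. It also holds for $r$ larger than $Z$ divided by the ionisation energy \cite{HH77,HHS}, and Goto \cite{Goto} has recently found the limit of $\trho\,'/\trho$ at infinity. For intermediate $r$ the evidence comes from computed atomic densities \cite{WPS} and from non-interacting closed shells, for which \eqref{eq:conj} is true \cite{March}. A sufficient condition in terms of an effective potential is given in \cite{AP}. We know of no earlier counterexample.
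\end{remark}

Our main result is that \eqref{eq:conj} is false in general.

\begin{thm}\label{thm:main}
There are $\delta_0>0$ and $q_0\in\mathbb N$ such that in each of the following cases, and for every ground state, $\trho$ is increasing on some interval and has a local maximum at some $r>0$:
\begin{enumerate}
\item $q=1$, $N=2$ and $1<Z<1+\delta_0$;
\item $q\ge q_0$ and $Z=N=q+1$.
\end{enumerate}
\end{thm}

\begin{remark}
Case (i) is the lowest triplet state of two ordinary electrons. In case (ii) the nuclear charge is an integer and the atom is neutral. It is the analogue of lithium, with one electron outside a filled $1s$ shell. So \eqref{eq:conj} cannot be rescued by requiring integer charge and neutrality: a proof for real atoms would have to use the number of spin states. For comparison, fractional charges were used in \cite{DLN} to disprove the convexity of molecular energies in $N$.
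\end{remark}

The mechanism behind Theorem~\ref{thm:main} is present for all $N$ and $q$.

\begin{defn}
Let $B_R=\{x\in\R^3:|x|<R\}$. The \emph{Neumann energy} $E_R(N,Z)$ is the infimum of the quadratic form of $H$, integrated over $B_R^N$, among normalised antisymmetric functions in $W^{1,2}(B_R^N;\C^{q^N})$. For $N\ge2$ the \emph{scattering length} of the neutral atom with $N-1$ electrons is
\begin{align}\label{eq:a}
 a(N,q)=\liminf_{R\to\infty}\frac{R^3}{3}\Big(E_R(N,N-1)-E(N-1,N-1)\Big).
\end{align}
\end{defn}

For one particle in a short-range potential without bound states, the corresponding limit is the usual scattering length (compare \cite{LSSY}). Positivity of $a(N,q)$ is a stronger property than instability of the negative ion.

\begin{thm}\label{thm:crit}
Let $N\ge2$ and $q\ge1$, and suppose $a(N,q)>0$. Then for $Z=N-1+\delta$ with $\delta>0$ sufficiently small, and for every ground state, $\trho$ is increasing on some interval and has a local maximum at some $r>\delta^{-1/4}/(2Z)$.
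\end{thm}

\begin{remark}
The heuristic picture is as follows. The last electron is bound by the small residual charge $\delta$. Outside the core its orbital is close to $(1-a/r)e^{-\delta r/2}$. If $a>0$, this function increases up to $r\approx\sqrt{2a/\delta}$, while the core density is negligible beyond $r\approx\log(1/\delta)$.

The proof needs no such asymptotics. The energy of $\psi$ in $B_R^N$ is a boundary flux, which is proportional to $\trho\,'(R)$ up to an exponentially small error. Hence a lower bound on the Neumann energy determines the sign of $\trho\,'$. The required lower bounds are proved in Section~\ref{sec:neu}. In both cases they come from the exclusion principle.
\end{remark}

\begin{remark}
We do not settle the following cases, and we do not compute $\delta_0$ or $q_0$.
\begin{enumerate}
\item Is $a(3,2)>0$? By Theorem~\ref{thm:crit}, this would disprove \eqref{eq:conj} for the ground state of three spin-$\frac12$ electrons with $Z$ slightly above $2$. Experiment gives about $1.19$ Bohr radii for the electron--helium scattering length \cite{OM}. Liang \cite{Liang} has recently proved that He$^-$ is unbound, but this does not give the sign of $a(3,2)$.
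\item Does \eqref{eq:conj} hold when $q=2$ and $Z$ is an integer? Our results say nothing about this, nor about bosonic ground states such as that of helium.
\end{enumerate}
\end{remark}

\section{Proofs}\label{sec:proofs}

The letters $C$ and $c$ stand for positive constants that may change from line to line. We measure lengths in units of $1/Z$ and energies in units of $Z^2$. The operator for $n$ electrons becomes
\[
 H_n=\sum_{j=1}^n\Big(-\Delta_j-\frac1{|x_j|}\Big)+\lambda\sum_{j<k}\frac1{|x_j-x_k|},\qquad \lambda=\frac1Z .
\]
Let $e_t(n)=Z^{-2}E_{t/Z}(n,Z)$ be its Neumann energy on $B_t^n$, and let $e(n)=e_\infty(n)=Z^{-2}E(n,Z)$. Quadratic forms are written $H_n[\,\cdot\,]$, and $M=\max_j|x_j|$. For a normalised function $\varphi$ we write $\Prob(A)=\int_A|\varphi|^2$.

Sobolev's inequality gives, uniformly in $1\le t\le\infty$ and $y\in\R^3$,
\begin{gather}
 \|g\|_{L^4(B_t)}^2\le C\|g\|_{L^2(B_t)}^{1/2}\|g\|_{W^{1,2}(B_t)}^{3/2},\label{eq:sob}\\
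 \int_{B_t}\frac{|g(x)|^2}{|x-y|}\,dx\le\frac18\int_{B_t}|\nabla g|^2+C\int_{B_t}|g|^2.\label{eq:coul}
\end{gather}
If $\varphi$ is a normalised minimiser for $e_t(n)$ and $\chi$ is real, bounded and Lipschitz, then
\begin{align}\label{eq:ims}
 H_n[\chi\varphi]-e_t(n)\|\chi\varphi\|^2=\int|\nabla\chi|^2|\varphi|^2 .
\end{align}
Take $\chi=\min\{1,(2-2M/\ell)_+\}$ with $\ell\le t$. If $p=\Prob(M>\ell/2)<1$, we obtain a normalised antisymmetric $\varphi_\ell\in W^{1,2}(\R^{3n})$, vanishing outside $B_\ell^n$, with
\begin{align}\label{eq:cut}
 H_n[\varphi_\ell]\le e_t(n)+\frac{4}{\ell^{2}}\,\frac{p}{1-p}.
\end{align}

We shall need a standard Agmon estimate with constants independent of the number of electrons.

\begin{lemma}\label{lem:agmon}
Let $\varphi$ be a normalised minimiser for $e_t(n)$, $t\le\infty$. Let $k\in\{1,2\}$ and $0<\gamma\le1$, and suppose $e_t(n-k)-e_t(n)\ge\gamma$. Put $F=\min_{j\le k}|x_j|$ and $\alpha=\sqrt{\gamma/8}$. Then
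\[
 \Prob(F\ge4/\gamma+s)\le(e^{\alpha s}-1)^{-2}\quad\text{for } s>0 .
\]
If $k=1$, then also $\Prob(M\ge10n/\gamma)\le1/4$.
\end{lemma}

\begin{proof}
Let $\chi=\min\{K,(e^{\alpha(F-4/\gamma)}-1)_+\}$ with $K>0$. Then $\chi\varphi$ is antisymmetric in the last $n-k$ variables, and $\sum_{j\le k}|x_j|^{-1}\le\gamma/2$ on its support. Drop the kinetic energy of the first $k$ electrons and all repulsions involving them. Then \eqref{eq:ims} gives
\[
 \frac\gamma2\|\chi\varphi\|^2\le\alpha^2\|(\chi+1)\varphi\|^2\le\frac\gamma4\big(\|\chi\varphi\|^2+1\big).
\]
So $\|\chi\varphi\|\le1$, and letting $K\to\infty$ proves the first claim. For the second, take $s=\sqrt{32n/\gamma}$ and sum over the $n$ electrons.
\end{proof}

Both theorems rest on the next proposition.

\begin{prop}\label{prop:key}
For each $\gamma\in(0,1]$ there is $R_0$, depending only on $\gamma$, with the following property. Let $N\ge2$, $\sigma=1-(N-1)/Z>0$ and $R\ge R_0$, and assume
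\begin{gather}
 e(N-2)-e(N-1)\ge\gamma,\qquad N/\sigma\le e^{\sqrt R},\label{eq:hyp1}\\
 e_t(N)\ge e(N-1)+R^{-4}\quad\text{for } R\le t\le R+1.\label{eq:hyp2}
\end{gather}
Then for every ground state $\psi$ of $H_N$, the function $\trho$ is increasing on some subinterval of $(R/2,\infty)$ and has a local maximum in $(R/2,\infty)$.
\end{prop}

\begin{proof}
Constants depend only on $\gamma$.

\emph{Step 1: the size of the atom.} Let $\varphi$ be a ground state of $H_{N-1}$ and let $\ell\ge20N/\gamma$. By Lemma~\ref{lem:agmon} and \eqref{eq:cut}, $H_{N-1}[\varphi_\ell]\le e(N-1)+C\ell^{-2}$. Add an electron in a radial orbital supported in $\ell<|x|<2\ell$, with kinetic energy at most $C\ell^{-2}$. The supports are disjoint, so antisymmetrisation produces no exchange terms. By Newton's theorem the new electron sees the potential $-\sigma/|x|$. Hence
\[
 e(N)\le e(N-1)+C\ell^{-2}-\sigma/(2\ell).
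\]
Taking $\ell$ to be a large multiple of $N/\sigma$ gives $e(N-1)-e(N)\ge c\sigma^2/N$.

From now on $\Prob$ refers to $\psi$. Lemma~\ref{lem:agmon} with $k=1$, together with \eqref{eq:hyp1}, gives
\begin{align}\label{eq:size}
 \Prob(M\ge L)\le\tfrac14\quad\text{for } L=Ce^{2\sqrt R}.
\end{align}
Since $e(N-2)-e(N)\ge\gamma$, the same lemma with $k=2$ gives
\begin{align}\label{eq:two}
 \Prob\big(|x_1|>s\text{ and }|x_j|>s\text{ for some }j\ge2\big)\le CNe^{-2\alpha s}.
\end{align}
Moreover $\|\nabla_1\psi\|\le1$. Indeed $e(N)<0$, so that $\|\nabla_1\psi\|^2\le\int|\psi|^2/|x_1|\le\|\nabla_1\psi\|$.

\emph{Step 2: the flux.} Let $\theta(s)=\min\{1,(R+1-s)_+\}$, so that $\theta(M)=\int_R^{R+1}1_{\{M<t\}}\,dt$. Let $V$ be the potential in $H_N$ and $r_1=|x_1|$. Testing the eigenvalue equation with $\theta(M)\psi$ yields
\[
 \int_R^{R+1}\!dt\int_{B_t^N}\big(|\nabla\psi|^2+(V-e(N))|\psi|^2\big)
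 =N\operatorname{Re}\int_{\{R<r_1=M<R+1\}}\overline\psi\,\partial_{r_1}\psi .
\]
By \eqref{eq:hyp2}, the left side is at least $R^{-4}\Prob(M<R)$. On the right side we remove the condition $r_1=M$. By \eqref{eq:two} and the Cauchy--Schwarz inequality, this changes it by at most $CN^{3/2}e^{-\alpha R}$. We obtain
\begin{align}\label{eq:flux}
 \frac N2\int_R^{R+1}\trho\,'(t)\,t^2\,dt\ \ge\ R^{-4}\,\Prob(M<R)-CN^{3/2}e^{-\alpha R}.
\end{align}

\emph{Step 3: conclusion.} Suppose that $\trho$ is non-increasing on $[R/2,\infty)$. Then \eqref{eq:flux} gives $\Prob(M<R)\le C\beta$, where $\beta=R^4N^{3/2}e^{-\alpha R}$. By monotonicity and \eqref{eq:two},
\[
 cR^3\trho(R)\le\Prob(R/2<r_1<R)\le\Prob(M<R)+CNe^{-\alpha R}\le C\beta .
\]
Using monotonicity once more, $\Prob(R\le M<L)\le NL^3\trho(R)\le CNL^3\beta$. With \eqref{eq:size} this gives
\[
 \tfrac34\le CNL^3\beta\le CR^4e^{9\sqrt R-\alpha R},
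\]
which is false for large $R$. So $\trho\,'(r)>0$ for some $r>R/2$. Since $\trho\ge0$ and $r^2\trho$ is integrable, $\trho$ has a local maximum beyond this point.
\end{proof}

\begin{center}
Proof of Theorem~\ref{thm:crit}.
\end{center}

Constants may depend on $N$ and $q$. We display the dependence on $\lambda=1/Z$, and put $\lambda_0=1/(N-1)$. Then $0<\lambda_0-\lambda\le\delta$, and in particular $e(N-1;\lambda)\le e(N-1;\lambda_0)\le-\frac14$.

By \eqref{eq:coul}, a normalised function with non-positive energy has bounded kinetic energy, and therefore bounded repulsion energy. This holds uniformly in $1\le t\le\infty$. Consequently
\begin{align}\label{eq:cont}
 e_t(n;\lambda)\ge\min\{0,\,e_t(n;\lambda_0)-C\delta\}\quad\text{for } n\le N .
\end{align}
Zhislin's theorem gives $e(N-1;\lambda_0)<e(N-2;\lambda_0)\le0$. So \eqref{eq:cont} implies the first condition in \eqref{eq:hyp1} for small $\delta$, with a fixed $\gamma$.

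Take $R=\delta^{-1/4}$. The second condition in \eqref{eq:hyp1} holds for small $\delta$, because $\sigma=\delta/Z$. Since $a(N,q)>0$, we have $e_t(N;\lambda_0)\ge e(N-1;\lambda_0)+ct^{-3}$ for large $t$. As $c(R+1)^{-3}-C\delta\ge R^{-4}$ for small $\delta$, \eqref{eq:cont} gives \eqref{eq:hyp2}. Proposition~\ref{prop:key} applies, and we return to the original units. \qed

\medskip
\begin{center}
Proof of Theorem~\ref{thm:main}.
\end{center}

Case (i) follows from Theorem~\ref{thm:crit} and Proposition~\ref{prop:triplet} below. In case (ii) we have $\sigma=1/N$. Take $R=4\log^2N$, so that $N/\sigma=e^{\sqrt R}$. Proposition~\ref{prop:neutral} below supplies the remaining hypotheses of Proposition~\ref{prop:key} when $N$ is large. \qed

\section{Lower bounds for the Neumann energy}\label{sec:neu}

It remains to prove the following two statements.

\begin{prop}\label{prop:triplet}
The triplet scattering length of hydrogen is positive: $a(2,1)>0$.
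\end{prop}

\begin{prop}\label{prop:neutral}
There are $\gamma,c>0$ such that for all large $q$, with $Z=N=q+1$ and $R=4\log^2N$,
\[
 e(N-2)-e(N-1)\ge\gamma,\qquad e_t(N)\ge e(N-1)+ct^{-3}\quad(R\le t\le R+1).
\]
\end{prop}

\begin{remark}
Hill \cite{Hill} proved that H$^-$ has no triplet state below the threshold. A threshold eigenfunction in the triplet $S$-sector was excluded by M.~and T.~Hoffmann-Ostenhof \cite{HH84}. Proposition~\ref{prop:triplet} needs more, since its trial functions do not decay. For non-zero angular momentum we use Hill's lower bound on the repulsion. In the $S$-sector that bound leaves an attractive $r^{-3}$ tail, which is too strong for our purpose, so we argue differently.
\end{remark}

We begin with a routine one-particle fact. All functions below may be taken real.

\begin{lemma}\label{lem:one}
Let $v$ be radial with $0\le v\le2/|x|$. Suppose $h=-\Delta-v$ has a normalised ground state $u>0$ with eigenvalue $-\kappa^2<0$, and that $|u|+|\nabla u|\le Ce^{-c|x|}$. Let $\mu_1(t)\le\mu_2(t)$ be the first two min-max values of $h$ on $B_t$ with Neumann conditions, and let $u_t>0$ be the normalised ground state. Then for large $t$ we have $\mu_2(t)\ge\mu_2(\infty)-C/t$, $\|u_t\|_{W^{1,2}}\le C$, and
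\[
 |\mu_1(t)+\kappa^2|+\|u_t-u\|_{L^2(B_t)}\le Ce^{-ct}.
\]
\end{lemma}

\begin{proof}
The bound on $\mu_2(t)$ follows from IMS localisation in $t/2<|x|<t$ and the min-max principle. The bound on $u_t$ follows from \eqref{eq:coul}.

By Green's formula, the form of $h+\kappa^2$ on $B_t$, evaluated at the pair $(u,g)$, is a boundary term of size $O(e^{-ct})\|g\|_{W^{1,2}}$. Let $Q$ be the projection orthogonal to $u_t$. On its range $(h+\kappa^2)[g]\ge c\|g\|_{W^{1,2}}^2$, by \eqref{eq:coul} and the bound on $\mu_2(t)$. Taking $g=Qu$ gives $\|Qu\|\le Ce^{-ct}$. Taking $g=u_t$ then gives the bound on $\mu_1(t)$.
\end{proof}

\begin{center}
Proof of Proposition~\ref{prop:triplet}.
\end{center}

After rescaling lengths by a factor $2$, we must show that
\begin{align}\label{eq:trip}
 \mathfrak h[\Phi]:=\int_{B_R^2}\Big(|\nabla\Phi|^2+\Big(1-\frac2{|x_1|}-\frac2{|x_2|}+\frac2d\Big)\Phi^2\Big)\ge\frac c{R^3}\|\Phi\|^2
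\end{align}
for large $R$ and all antisymmetric $\Phi$. Here $d=|x_1-x_2|$. The form is invariant under simultaneous rotations of $x_1$ and $x_2$. So it suffices to treat the invariant functions and their orthogonal complement separately.

\emph{Invariant functions.} By density we may assume that $\Phi$ is smooth. If $|x_1|=|x_2|$, a rotation exchanges the two points, so $\Phi$ vanishes there. By symmetry we restrict all integrals to the region $s:=|x_1|<r:=|x_2|<R$.

Write $\Phi=\Phi_0+\Phi_1$, where $\Phi_0=\Phi_0(s,r)$ is the average over the direction of $x_1$. Both terms vanish at $s=r$. On functions with zero spherical means one has $-\Delta-4/|x|\ge-1$, this being the $2p$ level. Thus
\[
 \int\big(|\nabla_1\Phi_1|^2+(1-2/s)\Phi_1^2\big)\ge\int(2/s)\Phi_1^2 .
\]
Put $Y=1/d-1/r$ and $p=1/s+Y$. Then $Y$ has zero angular mean, $p\ge1/(2r)$, and $|Y|\le p$. With $\Xi=\Phi_1+Y\Phi_0/p$, completing the square gives
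\begin{align}\label{eq:square}
 \mathfrak h[\Phi]\ge\int\Big(|\nabla\Phi_0|^2+\Big(1-\frac2s-\frac{2Y^2}p\Big)\Phi_0^2\Big)+\frac1R\|\Xi\|^2 .
\end{align}

Let $\tau=s/r$ and $d=r(1+\xi)$. The angular average corresponds to the measure $(1+\xi)\,d\xi/(2\tau)$ on $[-\tau,\tau]$. Since $\tau(1-\tau)\le\frac14$, the angular mean of $Y^2/p$ is
\[
 \frac1{2r}\int_{-\tau}^{\tau}\frac{\xi^2\,d\xi}{1+(1-\tau)\xi}
 =\frac1r\int_0^\tau\frac{\xi^2\,d\xi}{1-(1-\tau)^2\xi^2}\le\beta\,\frac{s^3}{r^4},\qquad\beta=\frac{16}{45}.
\]
Substitute $\Phi_0=e^{-s}g$, and write $d\nu=(4\pi)^2s^2e^{-2s}r^2\,ds\,dr$. The integral in \eqref{eq:square} is then at least
\[
 J=\int\Big(g_s^2+g_r^2-\frac{2\beta s^3}{r^4}g^2\Big)\,d\nu .
\]

For smooth $\zeta(s,r)$, expand $\int(g_s-\zeta g)^2\,d\nu\ge0$ and integrate by parts in $s$. This gives
\[
 \int g_s^2\,d\nu\ge\int\Big(2\zeta-\zeta_s-\frac{2\zeta}s-\zeta^2\Big)g^2\,d\nu .
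\]
Choose $\zeta=\beta s^3/r^4-\eta s$ with $\eta=1/(25R^3)$. Then $\zeta^2\le\beta^2s^2/r^4+\eta s$. Since $5\beta+\beta^2=\frac{3856}{2025}<\frac{48}{25}$, we get
\begin{align}\label{eq:J}
 J\ge\int\Big(g_r^2-\frac{48}{25}\frac{s^2}{r^4}g^2-3\eta s\,g^2\Big)\,d\nu+3\eta\|\Phi_0\|^2 .
\end{align}
Now fix $s$ and let $I=\int_s^Rr^2g_r^2\,dr$. As $g=0$ at $r=s$, the Cauchy--Schwarz inequality gives $g^2\le(1/s-1/r)I$. Hence
\[
 \int_s^R\frac{s^2}{r^2}g^2\,dr\le\frac I2,\qquad 3s\int_s^Rr^2g^2\,dr\le R^3I .
\]
So the integral in \eqref{eq:J} is non-negative. Finally, $|Y|\le p$ implies $\|\Phi\|^2\le3\|\Phi_0\|^2+2\|\Xi\|^2$. Therefore $\mathfrak h[\Phi]\ge\eta\|\Phi\|^2$.

\emph{The orthogonal complement.} Apply Lemma~\ref{lem:one} to $h=-\Delta-2/|x|$, for which $\kappa=1$ and $\mu_2(\infty)=-\frac14$. Write $u_R\wedge f=2^{-1/2}(u_R\otimes f-f\otimes u_R)$. Decompose $\Phi=u_R\wedge f+\Phi'$, where $f\perp u_R$ and $\Phi'$ is orthogonal to $u_R$ in each variable. Since $\Phi$ is orthogonal to the invariant functions, $f$ has zero spherical means. For large $R$, with $r=|x|$,
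\begin{align}\label{eq:pwave}
 \mathfrak h[\Phi]\ge\int\Big(\frac2{r^2}-\frac2r-Ce^{-cR}\Big)f^2+\frac13\|\Phi'\|^2+2\int\frac{\Phi^2}d .
\end{align}

Let $g$ have zero spherical means, and put $G=u_R\wedge g$. Then
\begin{align*}
 \int dG^2={}&\iint u_R(x)^2|x-y|\,g(y)^2\,dx\,dy\\
 &-\iint(u_Rg)(x)\,|x-y|\,(u_Rg)(y)\,dx\,dy .
\end{align*}
The moments $\int ru_R^2$ and $\int r^2u_R^2$ tend to $\frac32$ and $3$. So for large $R$ the first term is at most $\int\sqrt{r^2+4}\,g^2$. For the second term we use the Legendre expansion
\[
 |x-y|=\sum_{l\ge0}\frac{r_<^l}{r_>^{l+1}}\Big(\frac{r_<^2}{2l+3}-\frac{r_>^2}{2l-1}\Big)P_l(\cos\vartheta).
\]
With respect to the normalised measure on $\sphere^2$, this kernel acts on spherical harmonics of degree $l\ge1$ by a number of modulus at most $r_</(4l^2-1)\le\frac13\sqrt{|x||y|}$. By the Cauchy--Schwarz inequality, the second term has modulus at most $\frac13\|g\|^2\int ru_R^2\le\frac35\|g\|^2$.

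Thus $\int dG^2\le\int bg^2$ with $b=\sqrt{r^2+4}+\frac35$. Take $g=f/b$ and integrate the inequality $\Phi^2/d\ge2\Phi G-dG^2$. This gives $\int\Phi^2/d\ge\int f^2/b$. Now
\[
 \frac1{r^2}-\frac1r+\frac1b=\frac{r^2-(r-1)b}{r^2b}.
\]
The numerator is positive on $[0,1]$. For $r\ge1$ we use $b\le r+2/r+\frac35$ to see that it is at least $\frac25r+\frac2r-\frac75\ge c\,r$. So the whole expression is at least $c/r^2$, and \eqref{eq:pwave} gives $\mathfrak h[\Phi]\ge cR^{-2}\|\Phi\|^2$. This proves \eqref{eq:trip}. \qed

\medskip

For Proposition~\ref{prop:neutral} we use the neutral Hartree atom. Let
\[
 D(u)=\iint\frac{u(x)^2u(y)^2}{|x-y|}\,dx\,dy .
\]
The functional $\int(|\nabla u|^2-u^2/|x|)+\frac12D(u)$ has a minimiser among functions with $\|u\|=1$. It is unique up to sign, and may be taken positive; it is radial, bounded and Lipschitz (see \cite[Sec.~VII]{Lieb81} and \cite{BL}). Put
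\[
 D=D(u),\qquad U=u^2*|x|^{-1},\qquad v=|x|^{-1}-U,\qquad h=-\Delta-v .
\]
Then $u$ is an eigenfunction of $h$. With $w(r)=\sqrt{4\pi}\,ru(r)$, Newton's theorem gives
\begin{align}\label{eq:v}
 v(r)=\int_r^\infty\Big(\frac1r-\frac1s\Big)w(s)^2\,ds>0 .
\end{align}
The eigenvalue is negative, since otherwise $w$ would be positive, concave and square integrable on $(0,\infty)$. Call it $-\kappa^2$, so that $w''=(\kappa^2-v)w$. Then $u$ and $\nabla u$ decay exponentially, and Lemma~\ref{lem:one} applies.

\begin{lemma}\label{lem:hartree}
For this operator, $\mu_2(t)\ge ct^{-3}$ for large $t$.
\end{lemma}

\begin{proof}
Let $m=w'/w$. The equation for $w$ gives
\begin{align}\label{eq:ric}
 m'=\kappa^2-v-m^2,\qquad (m'w^2)'=-v'w^2>0 .
\end{align}
Since $m'w^2=w''w-w'^2$ tends to zero at infinity, we have $m'<0$. So $w$ is log-concave, and $m$ decreases to $-\kappa$.

We remove the ground state by the Darboux--Crum transformation \cite{Crum}. The transformed potential is $W=-v-2m'$. The key point is that
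\begin{align}\label{eq:W}
 W>0 .
\end{align}
Indeed, \eqref{eq:v} gives
\[
 \frac{v(r)}{w(r)^2}=\int_0^\infty\frac{s}{r(r+s)}\,\frac{w(r+s)^2}{w(r)^2}\,ds ,
\]
which is strictly decreasing in $r$ by log-concavity. By \eqref{eq:ric}, $(Ww^2)'=w^4(v/w^2)'$. Thus $Ww^2$ decreases strictly to zero, which proves \eqref{eq:W}.

\emph{Non-radial eigenfunctions.} We claim that $z=m'+r^{-2}\ge0$. The argument is that of Baumgartner, Grosse and Martin \cite{BGM}. Put $S=\int_r^\infty w^2+2(m-1/r)$. Then
\[
 (zw^2)'=w^2S/r^2,\qquad S'=2z-w^2,
\]
and $zw^2$ tends to zero at $0$ and at $\infty$. Suppose $z<0$ on a maximal open interval. There $S$ is decreasing, so $(zw^2)'$ can change sign only from positive to negative. Since $zw^2$ vanishes at both ends of the interval, it is non-negative there, a contradiction.

It follows that $2r^{-2}-v=W+2z>0$. As $r^2v$ tends to zero at $0$ and at $\infty$, we even have $2r^{-2}-v\ge cr^{-2}$. So all Neumann eigenvalues with non-zero angular momentum are at least $ct^{-2}$.

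\emph{Radial eigenfunctions.} Let $y(r)/r$ be a radial Neumann eigenfunction other than the lowest, with eigenvalue $\mu$. It changes sign, so it is a Dirichlet eigenfunction on a smaller ball. Hence $\mu>-\kappa^2$. The function $g=y'-my$ is $O(r^2)$ at the origin and satisfies
\[
 g'+mg=-(\mu+\kappa^2)y,\qquad -g''+Wg=\mu g .
\]
In particular $g\not\equiv0$. For large $t$ we have $k:=-m(t)\in(0,\kappa]$. The Neumann condition $y'(t)=y(t)/t$ reads $g(t)=(k+1/t)y(t)$. Integration by parts on $(0,t)$ gives
\begin{align*}
 \int g^2&=y(t)g(t)+(\mu+\kappa^2)\int y^2,\\
 \int(g'^2+Wg^2)&=\mu(\mu+\kappa^2)\int y^2+\Big(k-\frac{\kappa^2}{k+1/t}\Big)g(t)^2 .
\end{align*}
The last bracket is at most $\kappa/(1+\kappa t)$, and $g(t)^2\le t\int g'^2$. So \eqref{eq:W} yields
\[
 \mu(\mu+\kappa^2)\int y^2\ge\frac1{1+\kappa t}\int g'^2>0 .
\]
On the other hand, $(\mu+\kappa^2)\int y^2\le\int g^2\le\frac12t^2\int g'^2$. Hence $\mu\ge2t^{-2}(1+\kappa t)^{-1}$.
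\end{proof}

\begin{center}
Proof of Proposition~\ref{prop:neutral}.
\end{center}

Here $\lambda=1/N$, and all constants are independent of $N$. Let $t\in[R,R+1]$ or $t=\infty$. Note that $e^{-ct}$ is smaller than any power of $1/N$. Let $P_j$ be the projection onto $u_t$ in the $j$th variable, with $u_\infty=u$, and let $Q_j=1-P_j$.

We work with scalar functions. For $n\le q=N-1$, the energy $e_t(n)$ is the minimum of $H_n$ without any symmetry condition. This is because the unrestricted minimiser is symmetric, and can be multiplied by an antisymmetric spin function.

\emph{Step 1: condensation.} This is a standard mean-field estimate (compare \cite{BL}). The kernel $K(x)=(1-e^{-\Lambda|x|})/|x|$ is positive definite, with $K\le|x|^{-1}$ and $K(0)=\Lambda$. Moreover $K*u^2\ge U-C\Lambda^{-2}$. Apply positive definiteness to the measure $\sum_j\delta_{x_j}-Nu^2$, with $\Lambda=N^{1/3}$. For $N-2\le n\le N$ we get
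\[
 H_n\ge\sum_{j=1}^nh_j-\frac N2D-CN^{1/3}.
\]
Let $\tilde u$ be the normalised restriction of $u$ to $B_t$. For $n=N-2$ and $n=N-1$, the trial function $\tilde u^{\otimes n}$ gives
\begin{align}\label{eq:up}
 e_t(n)\le-n\kappa^2-\frac N2D+C .
\end{align}
By Lemma~\ref{lem:one}, $h_j\ge-\kappa^2-Ce^{-ct}+cQ_j$. So for $N-2\le n\le N$, every normalised $\Phi$ whose energy is bounded by the right side of \eqref{eq:up} satisfies
\begin{align}\label{eq:cond}
 \sum_j\|Q_j\Phi\|^2\le CN^{1/3},\qquad\text{and hence}\qquad\frac1N\sum_j\|Q_j\Phi\|\le CN^{-1/3}.
\end{align}

\emph{Step 2: the core.} Let $\Phi$ be the minimiser for $e_t(N-2)$, and use $\Phi\otimes\tilde u$ as a trial function for $e_t(N-1)$. The added electron has one-body energy $-\kappa^2-D+o(1)$. Since $U$ is bounded, \eqref{eq:cond} shows that its repulsion energy is at most $D+o(1)$. Thus for large $N$,
\[
 e_t(N-2)-e_t(N-1)\ge\gamma:=\min\{1,\kappa^2/2\}.
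\]
For $t=\infty$ this is the first claim. For finite $t$, it allows us to apply Lemma~\ref{lem:agmon} to the minimiser for $e_t(N-1)$. We get $\Prob(M>t/2)\le CNe^{-ct}$, and \eqref{eq:cut} with $\ell=t$ gives
\begin{align}\label{eq:core}
 e_t(N-1)\ge e(N-1)-CNe^{-ct}.
\end{align}

\emph{Step 3: the last electron.} Let $t\in[R,R+1]$. Among $q+1$ spin values two must coincide. So each spin component of a fermionic wave function is antisymmetric in some pair of positions. Consequently $e_t(N)\ge\widetilde e$, where $\widetilde e$ is the lowest Neumann eigenvalue of $H_N$ on scalar functions antisymmetric in $x_1,x_2$.

Let $\Phi$ be a normalised eigenfunction for $\widetilde e$. We may assume $\widetilde e\le e(N-1)+1$, since otherwise there is nothing to prove. Then \eqref{eq:cond} holds for $\Phi$. Antisymmetry gives $P_1P_2\Phi=0$, and therefore
\begin{align}\label{eq:pauli}
 \|Q_1\Phi\|^2\ge\tfrac12 .
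\end{align}
Write
\[
 H_N=h_1+H_{N-1}+X,\qquad X=\frac1N\sum_{j=2}^N\frac1{|x_1-x_j|}-U(x_1),
\]
where $H_{N-1}$ acts on $x'=(x_2,\dots,x_N)$. Testing the eigenvalue equation with $Q_1\Phi$ gives
\begin{align}\label{eq:test}
 h_1[Q_1\Phi]\le\big(\widetilde e-e_t(N-1)\big)\|Q_1\Phi\|^2+|\langle Q_1\Phi,X\Phi\rangle| .
\end{align}

To estimate the last term, let $\mathcal X(x')$ be the norm of $X(\cdot,x')$ in $L^2(B_t)$. Put $k_y=|\cdot-y|^{-1}-U$, so that $X=N^{-1}(\sum_{j\ge2}k_{x_j}-U)$. For all $y$,
\[
 \|k_y\|^2_{L^2(B_t)}\le Ct,\qquad\text{and}\qquad\int k_y\,u(y)^2\,dy=0 .
\]
In particular $\mathcal X^2\le Ct$. For $j\ne l$, insert $\Phi=P_j\Phi+Q_j\Phi$ in $\int\langle k_{x_j},k_{x_l}\rangle\Phi^2$. The term with two factors $P_j\Phi$ is $O(e^{-ct})$ by Lemma~\ref{lem:one}. The other terms are $O(t\|Q_j\Phi\|)$. By \eqref{eq:cond},
\[
 \int\mathcal X^2\Phi^2\le CtN^{-1/3},\qquad\text{so}\qquad\int\mathcal X^4\Phi^2\le Ct^2N^{-1/3}.
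\]
Let $A=1+\|\nabla_1\Phi\|^2$. Apply H\"older's inequality and \eqref{eq:sob} in $x_1$, using that $Q_1$ is uniformly bounded on $W^{1,2}(B_t)$. Then apply H\"older's inequality in $x'$. The result is
\[
 |\langle Q_1\Phi,X\Phi\rangle|\le C\Big(\int\mathcal X^4\Phi^2\Big)^{1/4}A^{3/4}\le Ct^{1/2}N^{-1/12}A^{3/4}.
\]
By \eqref{eq:coul} and Lemmas~\ref{lem:one} and~\ref{lem:hartree}, $A\le C(1+h_1[Q_1\Phi])$. By \eqref{eq:core}, $\widetilde e-e_t(N-1)\le2$. So \eqref{eq:test} gives $A\le C(1+A^{3/4})$, and $A$ is bounded.

Finally $h_1[Q_1\Phi]\ge\mu_2(t)\|Q_1\Phi\|^2$. Combining \eqref{eq:core}, \eqref{eq:pauli}, \eqref{eq:test} and Lemma~\ref{lem:hartree}, we arrive at
\[
 e_t(N)\ge e(N-1)+ct^{-3}-Ct^{1/2}N^{-1/12}-CNe^{-ct}.
\]
Since $t$ is of order $\log^2N$, the last two terms are $o(t^{-3})$. \qed

\end{document}
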